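\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\hcr}{\HH^5_\RR}
\newcommand{\OOO}{\mathscr O}
\newcommand{\Q}{\mathscr Q}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\R}{\mathscr R}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\rrr}{\mathfrak r}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\ee}{\mathbf e}
\newcommand{\n}{\operatorname{n}}
\newcommand{\tr}{\operatorname{tr}}
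\newcommand{\SL}{\operatorname{SL}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{Covol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\autom}{\operatorname{SU}_f(\OOO)}

\title{On the error term in the counting of\\ representations by binary Hamiltonian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an indefinite binary quaternionic Hermitian form, integral over a maximal order $\OOO$ in a definite rational quaternion algebra. We compute exactly the weighted number of nonequivalent primitive representations by $f$ of each nonzero integer. We deduce that the error in the asymptotic formula $Cs^4$ of Parkkonen and Paulin has order exactly $s^3$, also under congruence conditions. For an arbitrary finite index subgroup of $\SL_2(\OOO)$, finitely many secondary terms have to be subtracted, and we show that their exponents can be arbitrarily close to $4$. What remains has order exactly $s^3$ in quadratic mean, and is $O(s^{34/11+\epsilon})$ pointwise.
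\end{abstract}

\section{Introduction}

A {\it binary Hamiltonian form} is a Hermitian form in two variables over Hamilton's quaternion algebra $\HH$. Parkkonen and Paulin \cite{PP1} proved that an integral indefinite such form has asymptotically $Cs^4$ nonequivalent primitive representations of the integers in $[-s,s]$, where $C$ is expressed in terms of the covolume of the group of automorphs. In \cite[\S 5.1]{PP2}, they obtained an error term $O(s^{4-\kappa})$ with an unspecified $\kappa>0$. We know of no better published bound for this problem.

In dimension $5$, the spectral method of Lax and Phillips \cite{LP} (see \cite{KL} for orbits of spheres) does not go below the exponent $\frac{10}3$. The recent estimates of Chatzakos--Dimakis \cite{CD} and Voskou \cite{Vos} for hyperbolic counting problems hold for almost every base point, and there is no base point to vary here. In this paper, we show that the true exponent is $3$.

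\medskip
Let $A\subset\HH$ be a definite quaternion algebra over $\QQ$, with reduced norm $\n$, reduced trace $\tr$ and reduced discriminant $D_A$. Fix a maximal order $\OOO$ of $A$ and a form
$$
f(u,v)=a\n(u)+\tr(\overline u\,b\,v)+c\n(v)
$$
with $a,c\in\ZZ$, $b\in\OOO$ and $\Delta=\Delta(f)=\n(b)-ac>0$. Let $\Ga=\SL_2(\OOO)$, and let $\autom$ be the stabilizer of $f$ in $\Ga$. For a left fractional ideal $\mmm$ of $\OOO$, the counting function of \cite{PP1} is
$$
\psi_{f,\mmm}(s)=\card\;\autom\bs\big\{(u,v)\;:\;\OOO u+\OOO v=\mmm,\;\;|f(u,v)|\le s\n(\mmm)\big\}\;.
$$
For $n\in\ZZ-\{0\}$, let $r_{f,\mmm}(n)$ be the number of these orbits on which $f=n\n(\mmm)$, each weighted by the inverse of the order of its stabilizer. All the weights are $1$ when $|n|$ is large (Lemma \ref{lem:weights}).

In the first two statements we assume, as we may after rescaling, that $f$ is {\it primitive}, that is, not a proper multiple of an integral form. Let $e_f$ be the greatest common divisor of its values on $\OOO\times\OOO$. We will see that $e_f$ divides $D_A$ and $\Delta$. For a prime $p$ dividing $\Delta$, let
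$$
\gamma_p=\begin{cases}1+p^{-2}&\text{if }p\nmid D_A\;,\\
1-p^{-1}&\text{if }p\mid D_A,\ p\nmid e_f\;,\\
\frac{p+1}{p^2(p^2+1)}&\text{if }p\mid e_f\;.\end{cases}
$$

\begin{theo}\label{theo:main}
For every $n\in\ZZ-\{0\}$, we have
$$
r_{f,\mmm}(n)=\frac{|n|^3}{24}\;\prod_{p|D_A}(p-1)\prod_{p|n,\;p\nmid D_A\Delta}(1-p^{-2})\prod_{p|D_A\Delta}\lambda_p(v_p(n))\;,
$$
where $\lambda_p$ is given in closed form in Lemma \ref{lem:local}. As $s\to+\infty$,
$$
\psi_{f,\mmm}(s)=\frac{D_A}{48\,\zeta(3)}\prod_{p|D_A}\frac{p^2+1}{p^2+p+1}\,\prod_{p|\Delta}\gamma_p\;\;s^4+\Theta_f(s)\,s^3+O(s^2\ln s)\;,
$$
where $\Theta_f$, given by Equation \eqref{eq:theta}, is bounded and does not tend to $0$.
\end{theo}

Comparing the leading coefficient with that of \cite[Theo.~1]{PP1} gives the covolume which appears there. For the form $\tr(\overline u\,v)$, this is the formula of Breulmann and Helmke \cite{BH}.

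\begin{coro}
We have $\displaystyle\covol(\autom)=\frac{\pi^2\Delta^2}{1080}\prod_{p|D_A}(p^2+1)(p-1)\prod_{p|\Delta}\gamma_p$.
\end{coro}

The general result \cite[Theo.~13]{PP1} concerns any finite index subgroup $G$ of $\Ga$ and any nonzero $w=(u,v)\in\OOO\times\OOO$. With $I_w=\OOO u+\OOO v$, it gives the leading term of
$$
\psi_{f,G,w}(s)=\card\;(\autom\cap G)\bs\big\{w'\in Gw\;:\;|f(w')|\le s\n(I_w)\big\}\;.
$$
Since $\Ga$ has noncongruence subgroups, this is no longer a local problem. The exponent $3$ nevertheless persists in quadratic mean.

\begin{theo}\label{theo:general}
There exist $J\ge0$, exponents $4=\sigma_0>\sigma_1>\dots>\sigma_J>3$ and nonzero real numbers $C_0,\dots,C_J$ such that $\R(s)=\psi_{f,G,w}(s)-\sum_{j=0}^JC_j\,s^{\sigma_j}$ has the following properties as $s\to+\infty$.

\smallskip
(1) We have $\displaystyle\Big(\frac1s\int_s^{2s}\R(t)^2\,dt\Big)^{1/2}\asymp s^3$.

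(2) For every $\epsilon>0$, we have $\R(s)=O(s^{3+\frac1{11}+\epsilon})$.

(3) If $G$ is a congruence subgroup, then $J=0$ and $\R(s)=O(s^3)$.
\end{theo}

By (1), the bound in (3) is optimal. We have not been able to decide whether $\R(s)=O(s^3)$ holds pointwise for noncongruence subgroups. The secondary terms, on the other hand, cannot be dispensed with. In particular, no $\kappa>0$ in \cite{PP2} is valid for all $G$.

\begin{theo}\label{theo:large}
For all $f$, $w$ and $\epsilon>0$, there exists a finite index subgroup $G$ of $\Ga$ for which $J\ge1$ and $\sigma_1>4-\epsilon$.
\end{theo}

After the background in Section \ref{sect:back}, we treat the congruence case in Section \ref{sect:cong}. We replace representations of $n$ by forms with first coefficient $n$, as Gauss did for quadratic forms and Elstrodt, Grunewald and Mennicke \cite{EGM} for Hermitian ones. The outcome is an explicit instance of Siegel's mass formula \cite{Sie}.

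For a general $G$, we study the Fourier transform of the sequence of representation numbers. Eisenstein series control its low frequencies (Section \ref{sect:eis}). For the high ones (Section \ref{sect:sums}), we write it as a bilinear sum, in the spirit of the orbital circle method of Bourgain and Kontorovich \cite{BK}. We bound this sum using the cone decoupling of Bourgain and Demeter \cite{BD}, together with spacing estimates which depend only on the lattice of integral forms. Theorem \ref{theo:general} is proved in Section \ref{sect:proof}. Theorem \ref{theo:large} is proved in Section \ref{sect:large}, building on constructions of Millson \cite{Mil} and Randol \cite{Ran}.

Implied constants may depend on $\OOO,f,G,w$ and on $\epsilon>0$, which is arbitrary. We write $\ee(t)=e^{2i\pi t}$, and stabilizers are denoted by subscripts.

\section{Background on the space of binary Hamiltonian forms}\label{sect:back}

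We refer to \cite{Vig} and \cite[\S\S 2--4, 7]{PP1} for generalities. Let $\Q$ be the real vector space of binary Hamiltonian forms, written $[a,b,c]$, and let $L$ be the lattice of those integral over $\OOO$. The discriminant is a quadratic form of signature $(5,1)$ on $\Q$, with polar form
$$
\langle[a,b,c],[a',b',c']\rangle=\tr(\overline b\,b')-ac'-a'c\;.
$$
Thus $\langle y,y\rangle=2\Delta(y)$, and $L$ is even with determinant $-D_A^2$. The group $\SL_2(\HH)$ acts isometrically by $gy=y\circ g^{-1}$, and the image of $\Ga$ has finite index in $\operatorname{O}(L)$.

We identify the point $(\zeta,h)$ of the upper halfspace $\hcr$ with the positive definite form $x=\frac1{\sqrt2\,h}[1,-\zeta,\n(\zeta)+h^2]$, so that $\langle x,x\rangle=-1$. An indefinite form $y$ defines the hyperplane $\C(y)=y^\perp\cap\hcr$. Each $x\in\hcr$ defines a Euclidean norm on $\Q$ by
$$
|y|_x^2=\langle y,y\rangle+2\langle y,x\rangle^2\;.
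$$
These norms all have the same Lebesgue measure, and $|\langle y,y'\rangle|\le|y|_x|y'|_x$. If $y$ is indefinite, then $|y|_x^2=2\Delta(y)\cosh(2\,d(x,\C(y)))$.

Let $v_1,\dots,v_m\in\Q$, with $m\in\{2,3\}$, have a Gram matrix $H$ of signature $(m-1,1)$. If ${\bf t}=(\langle v_i,x\rangle)_i$, the component of $x$ orthogonal to the $v_i$ has squared length $\varrho({\bf t})=-1-{}^t{\bf t}H^{-1}{\bf t}$. Integrating over spheres in this orthogonal space, we see that the image of the hyperbolic volume by $x\mapsto{\bf t}$ is
\begin{equation}\label{eq:proj}
c_m\;|\det H|^{-1/2}\;\varrho({\bf t})^{(4-m)/2}\;d{\bf t}
\end{equation}
on one of the two components of $\{\varrho>0\}$, with $c_m>0$ an absolute constant.

\medskip
Let $\OOO_p=\OOO\otimes\ZZ_p$ and $\Ga_p=\SL_2(\OOO_p)$. The left ideals of $\OOO_p$ are principal, $\n(\OOO_p^\times)=\ZZ_p^\times$, and $\Ga_p$ is transitive on the unimodular vectors of $\OOO_p^2$. Hence
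\begin{equation}\label{eq:localw}
w=g_p\,(1,0)\,u_p\quad\text{with}\quad g_p\in\Ga_p\,,\ \ u_p\in\OOO_p\,,\ \ \n(u_p)=\n(I_w)\;.
\end{equation}
Define $z_w\in\Q$ by $\langle y,z_w\rangle=y(w)/\n(I_w)$ for all $y$. As $z_w=g_p[0,0,-1]$ for every $p$, it is a primitive isotropic vector of $L$. We set
$$
Y=Gf\;,\qquad Z=Gz_w\;,\qquad M=G\bs\hcr\;,\qquad\Per(\phi)=\int_{G_f\bs\C(f)}\phi
$$
for functions $\phi$ on $M$. Given $x\in\hcr$, any $z\in Z$ may be written $z=\langle z,x\rangle(\omega-x)$, where $\langle z,x\rangle>0$ and the {\it direction} $\omega$ is a unit vector of $x^\perp$. For distinct $z,z'\in Z$,
\begin{equation}\label{eq:angle}
-\langle z,z'\rangle=\tfrac12\,\langle z,x\rangle\langle z',x\rangle\,|\omega-\omega'|_x^2
\end{equation}
is a positive integer. Let $\nu_t(x)=\card\{y\in Y:d(x,\C(y))\le t\}$.

\begin{lemm}\label{lem:cusp}
(1) We have $\card\{z\in Z:\langle z,x\rangle\le V\}\ll1+V^4$, uniformly in $x$.

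(2) For every $t>0$, we have $\nu_t\in L^2(M)$ and $\Per(\nu_t)<+\infty$.

(3) The set of $x\in M$ such that $|l|_x\le\delta$ for some $l\in L-\{0\}$ has volume $O(\delta^4)$.
\end{lemm}

\dem By Equation \eqref{eq:angle}, the directions of the vectors in (1) are $V^{-1}$-separated in a $4$-sphere. This proves (1).

Each cusp of $M$ can be moved to $\infty$ by an element of $\SL_2(A)$, which replaces $L$ by a commensurable lattice. For $x=(\zeta,h)$ with $\zeta$ bounded and $h\ge1$, we have $|[a,b,c]|_x^2\asymp h^2a^2+\n(b)+c^2/h^2$. Hence $\nu_t(x)\ll_th$, and $|l|_x\gg1/h$ for nonzero lattice vectors $l$. The volume element being $h^{-5}d\zeta\,dh$, we get (3) and $\nu_t\in L^2(M)$. Finally, $\int_M\nu_1\nu_{t+1}$ is the integral of $\nu_{t+1}$ over the $1$-neighbourhood of $\C(f)$ modulo $G_f$, which is $\gg\Per(\nu_t)$. \cqfd

For $n\neq0$, let $r(n)=r_{f,G,w}(n)$ be the sum of $1/\card(G_f\cap G_{gw})$ over the double cosets $[g]\in G_f\bs G/G_w$ with $\langle f,gz_w\rangle=n$. Since $G_w$ has finite index in $G_{z_w}$, there is a constant $\iota>0$ such that
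\begin{equation}\label{eq:pairs}
\sum_{(y,z)\in G\bs(Y\times Z),\;\langle y,z\rangle=n}\frac1{\card(\overline G_y\cap\overline G_z)}=\iota\;r(n)\;,
\end{equation}
where $\overline G$ is the image of $G$ in $\operatorname{O}(L)$. Let $N$ be the unipotent radical of the stabilizer of $w$ in $\SL_2(\HH)$.

\begin{lemm}\label{lem:weights}
For every $n\ne0$, we have
$$
r(n)=\frac{\card\;(G\cap N)\bs\{y\in Y:\langle y,z_w\rangle=n\}}{[G_w:G\cap N]}\;.
$$
The weights in $r(n)$ are $1$ for $|n|$ large, and $\psi_{f,G,w}(s)=\sum_{0<|n|\le s}r(n)+O(1)$.
\end{lemm}

\dem Setting $y=g^{-1}f$, we see that $r(n)$ is the weighted number of $G_w$-orbits in $\{y\in Y:\langle y,z_w\rangle=n\}$. Change coordinates by an element of $\SL_2(A)$ so that $w=(1,0)$. The elements of $G_w$ then have the form $\big(\begin{smallmatrix}1&t\\0&u\end{smallmatrix}\big)$ with $\n(u)=1$, and
\begin{equation}\label{eq:action}
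[a,b,c]\circ\begin{pmatrix}1&t\\0&u\end{pmatrix}=[a,\;at+bu,\;*\,]\;.
\end{equation}
They act on $\HH$ by $\zeta\mapsto(\zeta+t)u^{-1}$, as a crystallographic group with translation subgroup $G\cap N$. This subgroup acts freely on the forms with $a\ne0$, which gives the formula.

A nontrivial element of $G_w$ fixes at most one point of $\HH$, so these fixed points form finitely many orbits. If the element fixes $y=[a,b,c]$, it fixes $\zeta=-b/a\in A$. For a given $\zeta$, the nonzero number $y(\zeta,1)=-\Delta/a$ lies in a fixed discrete subgroup of $\QQ$. Hence $a$, and therefore $n$, is bounded. The last claim follows since $\psi_{f,G,w}$ takes finite values \cite{PP1}. \cqfd

\section{Representing a given integer in the congruence case}\label{sect:cong}

For $n\neq0$, let $y_{n,b}=[n,b,(\n(b)-\Delta)/n]$. We normalize the Haar measures so that $\OOO_p$ and $\ZZ_p$ have volume $1$.

\begin{lemm}\label{lem:local}
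Assume that $f\notin pL$. Let $k=v_p(n)$ and $d=v_p(\Delta)$. Then
$$
\card\{b\in\OOO_p/n\OOO_p\;:\;y_{n,b}\in\Ga_pf\}=p^{3k}\lambda_p(k)\;,
$$
where $\lambda_p(0)=1$ if $p\nmid e_f$, $\lambda_p(0)=0$ if $p\mid e_f$, and for $k\ge1$,
$$
\lambda_p(k)=\begin{cases}
1-p^{-2}&\text{if }p\nmid D_A,\ d=0\;,\\
1+p^{-1}&\text{if }p\mid D_A,\ d=0\;,\\
(1-p^{-2})(1+p^{-1}+p^{-2})-m_k/p&\text{if }p\nmid D_A,\ d\ge1\;,\\
m_k&\text{if }p\mid D_A,\ d\ge1,\ p\nmid e_f\;,\\
p^{-2}+p^{-3}&\text{if }p\mid e_f\;.
\end{cases}
$$
Here $m_k=(1-p^{-2})\,p^{-\min\{k,d\}}$ if $k\ne d$, and $m_d=(1-p^{-1}-p^{-2})\,p^{-d}$.
\end{lemm}

\dem The ideal $\rrr=\{b\in\OOO_p:\tr(b\,\OOO_p)\subset p\ZZ_p\}$ is $p\OOO_p$ if $p\nmid D_A$, and is the maximal ideal of $\OOO_p$ otherwise. Call a form $[a,b,c]$ over $\OOO_p$ {\it singular} if its values on $\OOO_p^2$ are all divisible by $p$, that is, if $p\mid a$, $p\mid c$ and $b\in\rrr$. If $f$ is singular, that is if $p\mid e_f$, then $p\mid D_A$, its middle coefficient is a uniformizer, $d=1$ and $p^2\nmid e_f$.

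We claim that $\Ga_pf$ consists of the forms over $\OOO_p$ with discriminant $\Delta$ which are of the same type as $f$, singular or not. A nonsingular form represents a unit, hence represents $1$, necessarily by a unimodular vector. By Equation \eqref{eq:action}, it is equivalent to $[1,0,-\Delta]$. Similarly, when $d=1$, a singular form represents $p$ by a unimodular vector, so it is equivalent to some $y_{p,b}$ with $\n(b)\equiv\Delta\bmod p^2$. If $b'$ is another such coefficient, then $\n(b^{-1}b')\in1+p\ZZ_p=\n(1+p\OOO_p)$. Thus $b'=pt+bu$ with $t,u\in\OOO_p$ and $\n(u)=1$, and Equation \eqref{eq:action} proves the claim.

The case $k=0$ follows. For $k\ge1$, we must compute $\lambda_p(k)=p^k\vol(B_k)$, where
$$
B_k=\{b\in\OOO_p-\rrr:v_p(\n(b)-\Delta)\ge k\}\cup\{b\in\rrr:v_p(\n(b)-\Delta)=k\}
$$
if $p\nmid e_f$, and $B_k=\{b\in\rrr:v_p(\n(b)-\Delta)>k\}$ if $p\mid e_f$.

If $p\mid D_A$, the image by $\n$ of the measure of $\OOO_p$ has density $(1+p^{-1})|t|_p$ at $t\in\ZZ_p$. If $p\nmid D_A$, then $\n$ is the determinant on $\OOO_p=\operatorname{M}_2(\ZZ_p)$. By Hensel's lemma, the image of the measure of $\OOO_p-\rrr$ has density $1-p^{-2}$ on $\ZZ_p^\times$ and $(1-p^{-2})(1+p^{-1})$ on $p\ZZ_p$. By scaling, the image of the measure of $\rrr=\bigsqcup_{i\ge1}p^i(\OOO_p-\rrr)\sqcup\{0\}$ has density $(1+p^{-1})(p^{-2}-|t|_p/p)$ on $p\ZZ_p$. The table follows, since $m_k=(1+p^{-1})\int_{\ZZ_p^\times}|\Delta+p^kt|_p\,dt$. \cqfd

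Let $K_w$ be the kernel of the map $\ell_w:\OOO^2\to I_w$ defined by $(o,o')\mapsto ou+o'v$, where $w=(u,v)$. It is isomorphic to a left ideal of $\OOO$, with right order $\OOO_r(K_w)$.

\begin{prop}\label{prop:cong}
If $G$ is a congruence subgroup, there is a periodic function $P$ on $\ZZ$ such that, for every $n\neq0$,
$$
r_{f,G,w}(n)=P(n)\;|n|^3\prod_{p|n}(1-p^{-2})\;.
$$
If $f$ is primitive, then $\displaystyle r_{f,\Ga,w}(n)=\frac{|n|^3}{|\OOO_r(K_w)^\times|}\prod_p\lambda_p(v_p(n))$.
\end{prop}

\dem Write $G=\Ga\cap\wh G$ with $\wh G=G_\Pi\times\prod_{p\notin\Pi}\Ga_p$, where $\Pi$ is a finite set of primes containing the divisors of $D_A\Delta$ and $G_\Pi$ is an open subgroup of $\prod_{p\in\Pi}\Ga_p$.

Let us first prove that $Y=L\cap\wh Gf$. Let $y=\wh gf\in L$ with $\wh g\in\wh G$. Every positive rational number is a reduced norm from $A$, so both $y$ and $f$ are equivalent to $[1,0,-\Delta]$ under $\SL_2(A)$. Hence $y=gf$ with $g\in\SL_2(A)$. The stabilizer of $f$ is a $\QQ$-form of the simply connected group $\operatorname{Sp}_4$, with noncompact group of real points. By strong approximation \cite[Theo.~7.12]{PR}, its rational points are dense in its finite adelic points. Thus $g^{-1}\wh g\in g'\wh G$ for some $g'\in\SL_2(A)$ fixing $f$. Then $gg'\in G$ and $y=gg'f\in Y$.

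By Equation \eqref{eq:action}, the vector group $N$ acts simply transitively on the variety $\{y:\Delta(y)=\Delta,\ \langle y,z_w\rangle=n\}$. Since $A$ is dense in its ring of finite ad\`eles, the orbits in Lemma \ref{lem:weights} may therefore be counted adelically. After conjugating by the element $g=(g_p)_p$ of Equation \eqref{eq:localw}, we obtain
\begin{equation}\label{eq:adelic}
[G_w:G\cap N]\;r(n)=\card\big\{b\in\wh\OOO/n\Lambda\;:\;y_{n,b}\in g^{-1}\wh Gf\big\}\;,
\end{equation}
where $\wh\OOO=\prod_p\OOO_p$ and $\Lambda=\{t\in\wh\OOO:\big(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\big)\in g^{-1}\wh Gg\}$.

The right hand side is a product. Its factors at $p\notin\Pi$ are given by Lemma \ref{lem:local}. With $|\cdot|_\Pi=\prod_{p\in\Pi}|\cdot|_p$, its factor at $\Pi$ is a constant multiple of $|n|_\Pi^{-3}P_1(n)$, where
$$
P_1(n)=|n|_\Pi^{-1}\vol\{b:y_{n,b}\in g^{-1}G_\Pi f\}\;.
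$$
The set $g^{-1}G_\Pi f$ is compact and open in the smooth quadric $\n(b)-ac=\Delta$ over $\prod_{p\in\Pi}\QQ_p$, whose invariant measure is $|a|_\Pi^{-1}da\,db$. Hence $P_1$ is the density of the image of the measure of this set by the coordinate $a$. This coordinate is a submersion on the quadric, because the isotropic vector $[0,0,-1]$ is never normal to it. Therefore $P_1$ extends to a locally constant function on $\prod_{p\in\Pi}\ZZ_p$, so it is periodic on $\ZZ$. The first claim follows.

If $G=\Ga$ and $f$ is primitive, Lemma \ref{lem:local} gives all the factors in Equation \eqref{eq:adelic}. The group $\Ga_w$ consists of the automorphisms of the left module $\OOO^2\simeq K_w\oplus I_w$ which preserve $\ell_w$. Restriction to $K_w$ maps it onto $\operatorname{Aut}(K_w)\simeq\OOO_r(K_w)^\times$, with kernel $\Ga\cap N$. \cqfd

Let us record two consequences. Write $\prod_{p|n}(1-p^{-2})=\sum_{m|n}\mu(m)m^{-2}$. The sum of $P(n)|n|^3$ over the multiples of $m$ in $[-s,s]$ is $P_ms^4+O(s^3)$ uniformly in $m$, with $P_m$ bounded. Hence
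\begin{equation}\label{eq:cong}
\psi_{f,G,w}(s)=C_0\,s^4+O(s^3)\quad\text{if $G$ is a congruence subgroup.}
\end{equation}
For an arbitrary $G$, Lemma \ref{lem:weights} gives $r_{f,G,w}\le[\Ga_w:G_w]\,r_{f,\Ga,w}$, so that
\begin{equation}\label{eq:trivial}
r(n)\ll|n|^3\;.
\end{equation}

\noindent{\bf Proof of Theorem \ref{theo:main}. } We may assume that $\mmm\subset\OOO$. Since $\ell_w$ splits, two vectors $w$ with $I_w=\mmm$ lie in the same $\Ga$-orbit if and only if their modules $K_w$ are isomorphic. Every ideal class occurs, by \cite[Satz 2.1, 2.2]{KO} (see \cite[\S3]{PP1}). The formula for $r_{f,\mmm}(n)$ thus follows from Proposition \ref{prop:cong} and from Eichler's mass formula $\sum_{[K]}|\OOO_r(K)^\times|^{-1}=\frac1{24}\prod_{p|D_A}(p-1)$.

Define $\varphi_f$ by $\prod_p\lambda_p(v_p(n))=\sum_{m|n}\varphi_f(m)$. Each $\lambda_p$ is eventually constant, so the table gives $\varphi_f(m)\ll m^{-2}$. With $\{t\}$ the fractional part of $t>0$, we have
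$$
\sum_{1\le j\le t}j^3=\tfrac14t^4+(\tfrac12-\{t\})\,t^3+O(\min\{t^2,t^3\})\;.
$$
Take $t=s/m$, multiply by $m^3\varphi_f(m)$ and sum over $m$. By Lemma \ref{lem:weights}, we get the stated expansion, with
\begin{equation}\label{eq:theta}
\Theta_f(s)=\frac1{12}\prod_{p|D_A}(p-1)\sum_{m\ge1}\varphi_f(m)\Big(\frac12-\Big\{\frac sm\Big\}\Big)
\end{equation}
and leading coefficient $\frac1{48}\prod_{p|D_A}(p-1)\sum_m\varphi_f(m)/m$. The Euler factor at $p$ of the last series is $(1-p^{-1})\sum_{k\ge0}p^{-k}\lambda_p(k)$. By the table, it equals $1-p^{-3}$ if $p\nmid D_A$ and $1+p^{-2}$ if $p\mid D_A$, multiplied in both cases by $\gamma_p$ when $p\mid\Delta$. This gives the stated constant. Finally, $\psi_{f,\mmm}$ is constant between consecutive integers, while $s^4$ varies by about $4s^3$. Hence $\Theta_f$ does not tend to $0$. \cqfd

\section{Using Eisenstein series to find the secondary terms}\label{sect:eis}

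From now on, $G$ is any finite index subgroup of $\Ga$.

\begin{lemm}\label{lem:trace}
For every locally Lipschitz function $\phi$ on $M$ and every $\delta\in\;]0,1]$, we have
$$
\Per(|\phi|)\ll\delta^{-1/2}\|\phi\|_2+\delta^{1/2}\|\nabla\phi\|_2\;.
$$
\end{lemm}

\dem The value of $|\phi|$ at a point of $\C(f)$ is at most the integral of $\delta^{-1}|\phi|+|\nabla\phi|$ along a normal segment of length $\delta$. Hence $\Per(|\phi|)\ll\int_M(\delta^{-1}|\phi|+|\nabla\phi|)\,\nu_\delta$. By Lemma \ref{lem:cusp}, we have $\int_M\nu_\delta^2\le\int_M\nu_\delta\nu_1\ll\delta\Per(\nu_2)\ll\delta$. We conclude by the Cauchy--Schwarz inequality. \cqfd

For $k\in C_c^\infty(]0,+\infty[)$, let $\partial k(t)=t\,k'(t)$ and
$$
\wh k(\sigma)=\int k(t)\,t^{\sigma-1}dt\;,\quad\|k\|^2=\int|k(t)|^2t^3dt\;,\quad E_k(x)=\sum_{z\in Z}k\big(\sqrt{2\Delta}\,\langle z,x\rangle\big)\;.
$$
Then $E_k\in C_c^\infty(M)$ is an incomplete Eisenstein series. We use the following standard facts on its spectral decomposition \cite{Lan,Mul}. The spectrum in $[0,4[$ of the Laplacian $\mathscr L$ of $M$ consists of eigenvalues $\sigma(4-\sigma)$ of finite multiplicity, with $\sigma$ in a finite set $\Sigma\subset\;]2,4]$. The orthogonal projection of $E_k$ on the corresponding eigenspace is $\wh k(\sigma)\phi_\sigma$, where the real function $\phi_\sigma$, possibly zero, is the residue at $\sigma$ of the Eisenstein series. The function $\phi_4$ is a positive constant. By the unitarity of the scattering matrix on the line $\operatorname{Re}\sigma=2$,
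\begin{equation}\label{eq:planch}
E_k^c=E_k-\sum_{\sigma\in\Sigma}\wh k(\sigma)\phi_\sigma\quad\text{satisfies}\quad\|E_k^c\|_2\ll\|k\|\;.
\end{equation}
By Lemma \ref{lem:trace}, we may define
$$
b_\sigma=\frac{(\sigma-1)(\sigma-3)}{4\pi^2\iota}\Per(\phi_\sigma)\qquad\text{and}\qquad\E(K)=\sum_{n\ne0}r(n)K(|n|)-\sum_{\sigma\in\Sigma}b_\sigma\wh K(\sigma)\;.
$$
Note that $b_4>0$, and that $\E$ is a signed measure on each compact subset of $]0,+\infty[$.

\begin{prop}\label{prop:spec}
For all $K\in C_c^\infty(]0,+\infty[)$ and $T\ge1$, we have
$$
|\E(K)|\ll\sum_{i=0}^4T^{5/2-i}\,\|\partial^iK\|\;.
$$
\end{prop}

\dem Let $k=(\partial+1)(\partial+3)K$, so that $\wh k(\sigma)=(\sigma-1)(\sigma-3)\wh K(\sigma)$. By Lemma \ref{lem:cusp}~(1), we may unfold $\Per(E_k)$ into an absolutely convergent sum, over $z\in G_f\bs Z$, of integrals on $(G_f\cap G_z)\bs\C(f)$. Let $n=\langle f,z\rangle$.

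If $n=0$, horospherical coordinates centered at $z$ show that the integral is a multiple of $\wh k(3)=0$. If $n\ne0$, then on $\C(f)$ we have $\sqrt{2\Delta}\,\langle z,x\rangle=|n|\cosh d(x,x_z)$ for some $x_z\in\C(f)$. In polar coordinates, the integral over $\C(f)$ is
$$
2\pi^2\int_1^{+\infty}k(|n|u)\,(u^2-1)\,du=4\pi^2K(|n|)\;,
$$
by two integrations by parts. Equation \eqref{eq:pairs} now gives $\Per(E_k^c)=4\pi^2\iota\,\E(K)$.

We have $\mathscr LE_k^c=E^c_{k_1}$ with $k_1=-\partial(\partial+4)k$, and $\|\nabla E_k^c\|_2\le T\|E_k^c\|_2+T^{-1}\|\mathscr LE_k^c\|_2$. Lemma \ref{lem:trace} with $\delta=1/T$ and Equation \eqref{eq:planch} yield $|\E(K)|\ll T^{1/2}\|k\|+T^{-3/2}\|k_1\|$, whence the result. \cqfd

\section{Using decoupling and Siegel's formula to bound exponential sums}\label{sect:sums}

Fix $W\in C_c^\infty(]\frac12,2[)$, real valued, such that $\sum_{i\in\ZZ}W(t/2^i)=1$ for $t>0$. For $X$ large, let
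$$
S_f(\alpha)=\sum_{n>0}r(n)\,W(n/X)\,\ee(n\alpha)\;.
$$
Consider the norm $\|(q,a)\|_\alpha=\max\{|q|,X|q\alpha-a|\}$ on $\RR^2$. By Minkowski's theorem, its successive minima on $\ZZ^2$ satisfy $\rho_1(\alpha)\rho_2(\alpha)\le X$. In particular $1\le\rho_1(\alpha)\le\sqrt X$, and $\rho_1(\alpha)$ is attained at a coprime pair with $q\ge1$. For $R$ a power of $2$ with $1\le R<2\sqrt X$, let
$$
\MM_R=\{\alpha\in[0,\tfrac12]\;:\;R/2<\rho_1(\alpha)\le R\}\;,\qquad\MM_{R,\beta}=\MM_R\cap[\beta,2\beta]\;.
$$
The sets $\MM_R$ cover $[0,\frac12]$, and $\MM_R$ has measure $O(R^2/X)$.

If $\alpha\in[\beta,2\beta]$, $q\ge1$ and $\|(q,a)\|_\alpha\le R'\le X\beta/2$, then $1\le a\le3q\beta$. Hence, for every $q\ge1$ and $R'\le X\beta/2$,
\begin{equation}\label{eq:oneq}
\sum_{a\in\ZZ}\vol\{\alpha\in[\beta,2\beta]:\|(q,a)\|_\alpha\le R'\}\le6\beta R'/X\;.
\end{equation}
In particular, if $\beta\ge X^{-5/11}$ and $\MM_{R,\beta}$ is nonempty, then
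\begin{equation}\label{eq:measure}
R\ge\frac1{3\beta}\qquad\text{and}\qquad\vol(\MM_{R,\beta})\ll\beta R^2/X\;.
\end{equation}
The aim of this section is the following result.

\begin{prop}\label{prop:sums}
(1) We have $\int_{\MM_R}|S_f|^3\ll X^{11}R^{-4+\epsilon}$.

(2) If $X^{-5/11}\le\beta\le X^{-3/11}$, then $\int_{\MM_{R,\beta}}|S_f|\ll\beta\,X^{34/11+\epsilon}$.
\end{prop}

Write $X=UV$, with $U,V\ge1$ to be chosen. For $x\in\hcr$, let
$$
Y_x=\{y\in Y:2U\le-\langle y,x\rangle\le4U\}\;,\qquad Z_x=\{z\in Z:V\le\langle z,x\rangle\le2V\}\;.
$$
Their elements satisfy $|y|_x\ll U$ and $\sqrt2\,V\le|z|_x\le2\sqrt2\,V$, and $\card Z_x\ll V^4$. Define two functions on the torus $\Q/L$ by
$$
F_x(\xi)=\sum_{y\in Y_x}\ee(\langle y,\xi\rangle)\;,\qquad F_x^*(\xi)=U^6\int_\Q\frac{|F_x(\xi+\theta)|}{(1+U|\theta|_x)^7}\,d\theta\;.
$$
As the frequencies of $F_x$ have norm $O(U)$, this function is its own convolution with a Schwartz function at scale $1/U$. Hence $|F_x|\ll F_x^*$. Moreover,
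\begin{equation}\label{eq:star}
F_x^*(\xi+\theta)\le(1+U|\theta|_x)^7F_x^*(\xi)\qquad\text{and}\qquad\|F_x^*\|_m\ll\|F_x\|_m\quad(1\le m\le\infty)\;.
\end{equation}

\begin{lemm}\label{lem:bilin}
We have $\displaystyle|S_f(\alpha)|\ll\int_M\sum_{z\in Z_x}F_x^*(\alpha z)\,dx$.
\end{lemm}

\dem Let $(y,z)\in Y\times Z$ with $\langle y,z\rangle=n=uX$ and $u\in[\frac12,2]$. By Equation \eqref{eq:proj}, the set of $x\in\hcr$ such that $(y,z)\in Y_x\times Z_x$ has volume
$$
I(u)=\frac{c_2}n\int_{2U}^{4U}\!\!\int_V^{2V}\Big(\frac{2t_1t_2}n+\frac{2\Delta t_2^2}{n^2}-1\Big)dt_2\,dt_1=c_2\Big(\frac{18}{u^2}-\frac2u+\frac{28\Delta}{3U^2u^3}\Big)\;.
$$
The function $W_1=W/I$ is bounded, with all its derivatives, uniformly in $U$. Thus $W_1(u)=\int g(t)\,\ee(tu)\,dt$ with $g(t)\ll(1+|t|)^{-9}$. By Equation \eqref{eq:pairs} and unfolding,
$$
\iota\,S_f(\alpha)=\int_M\sum_{Y_x\times Z_x}W_1\Big(\frac{\langle y,z\rangle}X\Big)\ee(\alpha\langle y,z\rangle)\,dx=\int_\RR g(t)\int_M\sum_{z\in Z_x}F_x\Big(\alpha z+\frac{tz}X\Big)dx\,dt\;.
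$$
Since $U|tz/X|_x\ll|t|$, the result follows from Equation \eqref{eq:star}. \cqfd

\begin{lemm}\label{lem:dec}
We have $\int_M\|F_x\|_3^2\,dx\ll U^{4+\epsilon}$ and $\int_M(\card Y_x)^2\,dx\ll U^8$.
\end{lemm}

\dem We use \cite[Theo.~1.2]{BD} in $\RR^6$. If the frequencies of $F$ lie in the $\delta$-neighbourhood of the cone $\{t(1,\omega):1\le t\le2,\ \omega\in\mathbb S^4\}$, then
$$
\|F\|_3^2\ll\delta^{-\epsilon}\sum_\tau\|F_\tau\|_3^2\;,
$$
where $\tau$ ranges over a partition of $\mathbb S^4$ into caps of size about $\sqrt\delta$, and $F_\tau$ is the part of $F$ with frequencies above $\tau$. The same holds for trigonometric polynomials, with mean values in place of integrals: multiply by $\phi(\cdot/\lambda)$, where $\phi$ has a smooth compactly supported Fourier transform, and let $\lambda\to+\infty$.

Each $y\in Y_x$ may be written $y=tx+\sqrt{t^2+2\Delta}\;\omega$, with $t\in[2U,4U]$ and $\omega$ a unit vector of $x^\perp$. Hence $y/2U$ is within $O(U^{-2})$ of the cone. Take caps of size about $1/U$, and let $n_\tau$ be the number of $y\in Y_x$ with $\omega\in\tau$. Then
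$$
\|F_x\|_3^2\ll U^\epsilon\sum_\tau n_\tau^2\qquad\text{and}\qquad(\card Y_x)^2\ll U^4\sum_\tau n_\tau^2\;.
$$
For $\omega'\in\tau$, let $x'=\cosh(\ln U)\,x+\sinh(\ln U)\,\omega'$. Every $y$ counted by $n_\tau$ satisfies $\langle\omega,\omega'\rangle=1-O(U^{-2})$, hence $\langle y,x'\rangle=O(1)$. Thus $n_\tau\le\nu_{t_0}(x')$ for a constant $t_0$, and $\sum_\tau n_\tau^2\ll U^4\int_{\mathbb S^4}\nu_{t_0}(x')^2\,d\omega'$. The geodesic flow preserves the Liouville measure, so the integral of this bound over $M$ is $\ll U^4\int_M\nu_{t_0}^2\ll U^4$. \cqfd

For a measurable subset $\Omega$ of $[0,\frac12]$, let
$$
\mu_x(\xi)=U^6\int_\Omega\card\{(z,l)\in Z_x\times L\;:\;|\alpha z-l-\xi|_x\le1/U\}\,d\alpha\;.
$$
By Equation \eqref{eq:star}, for $m=1,3$, we have
\begin{equation}\label{eq:density}
\int_\Omega\sum_{z\in Z_x}F_x^*(\alpha z)^m\,d\alpha\ll\int_{\Q/L}(F_x^*)^m\,\mu_x\;.
\end{equation}
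We call {\it coincidence} at $x$ an element $(\alpha,\alpha',z,z',l)$ of $\Omega^2\times Z_x^2\times L$ such that
$$
\theta=\alpha z-\alpha'z'-l\qquad\text{satisfies}\qquad|\theta|_x\le2/U\;.
$$
Any two triples $(\alpha,z,l)$ contributing to the same value $\mu_x(\xi)$ give a coincidence. We call a coincidence {\it diagonal} if $z=z'$ and $l\in\ZZ z$. In that case $l=0$ and $|\alpha-\alpha'|\le2/X$.

Let us make two remarks on coincidences. For $(q,a),(q',a')\in\ZZ^2$, write $\eta=q\alpha-a$ and $\eta'=q'\alpha'-a'$. Firstly, the Gram matrix of $(z,z',l)$ is encoded by the integral bilinear form
\begin{align*}
B\big((q,a),(q',a')\big)&=qq'\Delta(l)-aq'\langle l,z\rangle+qa'\langle l,z'\rangle-aa'\langle z,z'\rangle\\
&=qq'\Delta(\theta)-q'\eta\langle\theta,z\rangle+q\eta'\langle\theta,z'\rangle-\eta\eta'\langle z,z'\rangle\;.
\end{align*}
Both lines equal $qq'\Delta(\frac aqz-\frac{a'}{q'}z'-l)$ when $qq'\neq0$. The second one gives
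\begin{equation}\label{eq:B}
\big|B\big((q,a),(q',a')\big)\big|\ll U^{-2}\,\|(q,a)\|_\alpha\,\|(q',a')\|_{\alpha'}\;.
\end{equation}
Secondly, suppose that $l=\frac aqz-\frac{a'}{q'}z'$, with both fractions in lowest terms. Since $z,z'$ are primitive, $q$ and $q'$ are both the order of $\frac aqz$ in $\Q/L$. As $\Delta(l)\in\ZZ$, we get
\begin{equation}\label{eq:dep}
q=q'\;,\qquad q^2\mid\langle z,z'\rangle\;,\qquad q\,\theta=\eta z-\eta'z'\;.
\end{equation}

\noindent{\bf Proof of Proposition \ref{prop:sums} (1). } Let $\Omega=\MM_R$. We claim that $U\ll R^3$ can be chosen so that
\begin{equation}\label{eq:sup}
\|\mu_x\|_\infty\ll U^6\,(V/R)^4/X
\end{equation}
for all $x$ outside a subset $M'$ of $M$ with volume $O(R^{-4})$.

Assume first that $R^4>X$, and take $V=c_0R$ with $c_0>0$ a small constant. We have $\rho_2\le2X/R$ on $\Omega$. By Equation \eqref{eq:B}, the values of $B$ on vectors realizing the successive minima are $O(c_0^2)$. They are integers, so $B=0$. Hence $\langle z,z'\rangle=0$, which gives $z=z'$. Moreover $l$ is isotropic and orthogonal to $z$, which gives $l\in\ZZ z$. All coincidences are therefore diagonal, and Equation \eqref{eq:sup} holds with $M'$ empty.

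Assume now that $R^4\le X$, and take $U=R^3$, so that $V\ge R$. Let $M'$ be the set of Lemma \ref{lem:cusp}~(3) for $\delta=8/R$, and let $x\notin M'$. For each $\alpha\in\Omega$, choose $(q,a)$ realizing $\rho_1(\alpha)$, with $q\ge1$. For any coincidence, the lattice vector
$$
q'az-qa'z'-qq'l=qq'\theta-q'\eta z+q\eta'z'
$$
has norm at most $8R^2/U=8/R$, hence vanishes. Thus Equation \eqref{eq:dep} holds, and the coincidence is diagonal if $z=z'$.

Consider the triples contributing to $\mu_x(\xi)$. They all have the same $q$. By Equations \eqref{eq:angle} and \eqref{eq:dep}, the directions of their distinct vectors $z$ are at distance $\gg q/V$ from each other. These directions also lie in a cap of radius $O(q/R)$. This is trivial if $q>R/2$. Otherwise $X|\eta|>R/2$, so that $|\eta z|_x\gg R/U$, whereas $|\eta z-\eta'z'|_x\le2q/U$. Hence there are $O((V/R)^4)$ vectors $z$. For each of them, $l$ is determined and $\alpha$ lies in a set of measure $O(1/X)$. This proves the claim.

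We now apply Lemma \ref{lem:bilin} and Minkowski's inequality. Outside $M'$, we use H\"older's inequality in $z$ and Equations \eqref{eq:density} and \eqref{eq:sup}. On $M'$, we use $F_x^*\ll\card Y_x$. This gives
$$
\Big(\int_{\MM_R}|S_f|^3\Big)^{1/3}\ll\Big(\frac{V^{12}U^6}{R^4X}\Big)^{1/3}\int_M\|F_x\|_3\,dx+\Big(\frac{R^2}X\Big)^{1/3}V^4\int_{M'}\card Y_x\,dx\;.
$$
By Lemma \ref{lem:dec}, the two integrals are $O(U^{2+\epsilon})$ and $O(U^4R^{-2})$. The right hand side is hence $O(X^{11/3}R^{-4/3}U^\epsilon)$, and we conclude since $U\ll R^3$. \cqfd

For the second assertion, we count the coincidences on average over $x$, by means of the next lemma.

\begin{lemm}\label{lem:siegel}
Let $m\in\{2,3\}$, let $H$ be an integral symmetric matrix of signature $(m-1,1)$, and let $g\in\operatorname{GL}_m(\RR)$. The integral over $x\in M$ of the number of rows ${\bf v}\in L^m$ with Gram matrix $H$, such that the $m$ vectors of ${\bf v}g$ have $|\cdot|_x\le1$, is
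$$
O\big(|\det H|^\epsilon\,|\det g|^{m-5}\big)\;.
$$
\end{lemm}

\dem Fix ${\bf v}$, and apply Equation \eqref{eq:proj} to ${\bf v}g$, whose Gram matrix $H'$ has determinant $-\delta^2=(\det g)^2\det H$. Its Gram determinant for $|\cdot|_x$ is $\det(H'+2\,{\bf t}\,{}^t{\bf t})=\delta^2(1+2\varrho({\bf t}))$. The condition on $x$ thus forces $\varrho({\bf t})\le\delta^{-2}$ and ${\bf t}\in[-1,1]^m$. It therefore defines a subset of $\hcr$ with volume $O(\delta^{m-5})$. By unfolding, it remains to prove that
$$
\mathscr N(H)=\sum_{\bf v}\frac1{\card\operatorname{O}(L)_{\bf v}}\ll|\det H|^{\frac{5-m}2+\epsilon}\;,
$$
where ${\bf v}$ ranges over the $\operatorname{O}(L)$-orbits of rows with Gram matrix $H$.

By Siegel's mass formula for indefinite forms \cite{Sie}, the sum of $\mathscr N(H)$ over the classes in the genus of $L$ is $c\,|\det H|^{(5-m)/2}\prod_p\alpha_p(H)$. Here $c$ depends only on $L$ and $m$, and $\alpha_p$ is the density of the image of the Haar measure of $L_p^m$ by the Gram map. We have $\alpha_p(H)=1+O(p^{-2})$ if $p\nmid2D_A\det H$. For every $p$,
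$$
\alpha_p(H)=\sum_{g'}|\det g'|_p^{5-m}\;\alpha_p^*\big({}^tg'^{-1}Hg'^{-1}\big)\;,
$$
where $g'$ ranges over the nonsingular matrices in $\operatorname{GL}_m(\ZZ_p)\bs\operatorname{M}_m(\ZZ_p)$, and $\alpha^*_p$ is the density coming from the rows which are linearly independent modulo $p$ (see \cite[\S 5.6]{Kit} for both facts).

Each $\alpha_p^*$ is bounded, since the Gram map is a submersion on this compact open set of rows. If $p\nmid2D_A$, then $\alpha_p^*\le8$. Indeed, by Hensel's lemma, we may count modulo $p$. The $i$-th vector must then satisfy a quadratic equation on an affine space of dimension $7-i\ge4$. This equation is nontrivial, as totally isotropic subspaces have dimension at most $3$, so it has at most $2p^{6-i}$ solutions.

There are at most $(j+1)^2p^{j(m-1)}$ classes $g'$ with $v_p(\det g')=j$, and only those with $2j\le v_p(\det H)$ contribute. Since $m-1\le5-m$, we get $\alpha_p(H)\ll(1+v_p(\det H))^3$ uniformly in $p$. Hence $\prod_p\alpha_p(H)\ll|\det H|^\epsilon$. \cqfd

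\noindent{\bf Proof of Proposition \ref{prop:sums} (2). } Let $\Omega=\MM_{R,\beta}$, assumed nonempty, and let $\varpi=\beta R^2/X$. Take $U=c_1\min\{R,X^{5/11}\}$ with $c_1$ a large constant. By Equation \eqref{eq:measure}, we have $\vol(\Omega)\ll\varpi$ and $U\ge c_1/(3\beta)\ge X^{3/11}$.

Let $\mathscr J$ be the integral over $(x,\alpha,\alpha')\in M\times\Omega^2$ of the number of $(z,z',l)$ forming a coincidence. Then $\int_M\|\mu_x\|_2^2\,dx\ll U^6\mathscr J$. By Parseval's formula and Lemma \ref{lem:dec}, we have $\int_M\|F_x\|_2^2\,dx\ll U^4$. Lemma \ref{lem:bilin} and Equation \eqref{eq:density} hence give
\begin{equation}\label{eq:J}
\int_\Omega|S_f|\ll U^5\mathscr J^{1/2}\;.
\end{equation}
We split $\mathscr J$ into four parts. Note that $z/V$, $z'/V$ and $U\theta$ have bounded norm, and that the Gram determinants below are $X^{O(1)}$.

\smallskip
(a) {\it The diagonal coincidences} contribute $O(\varpi V^4/X)$.

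\smallskip
(b) {\it Assume that $z=z'$ and $l\notin\ZZ z$.} Let $j=\langle l,z\rangle=-\langle\theta,z\rangle=O(V/U)$. We have
$$
\Delta(l)-(\alpha-\alpha')j=\Delta(\theta)=O(U^{-2})\;.
$$
In particular $j\ne0$, since otherwise $\Delta(l)=0$ and $l\in\ZZ z$. Given $\alpha$ and $j$, this equation confines $\alpha'$ to a set of measure $O(U^{-2})$, and then determines $\Delta(l)$. Apply Lemma \ref{lem:siegel} to ${\bf v}=(z,l)$, with ${\bf v}g$ a constant multiple of $(z/V,U\theta)$. The contribution is
$$
\ll\varpi\,(V/U)\,U^{-2}\,X^\epsilon(V/U)^3\ll X^\epsilon\varpi V^4/X\;.
$$

(c) {\it Assume that $z,z',l$ are linearly independent.} Their span contains a hyperbolic plane, so it has signature $(2,1)$. Fix $\alpha,\alpha'$. By Equation \eqref{eq:B}, and since $\rho_1\gg U$ on $\Omega$, the number of possible forms $B$, that is of Gram matrices, is
$$
\ll\prod_{i,j\in\{1,2\}}\frac{\rho_i(\alpha)\rho_j(\alpha')}{U^2}\le\frac{X^4}{U^8}=\frac{V^4}{U^4}\;.
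$$
By Lemma \ref{lem:siegel} applied with $(z/V,z'/V,U\theta)$, each of them contributes $O(X^\epsilon V^4/U^2)$. The total is $O(X^\epsilon\varpi^2V^8U^{-6})$.

\smallskip
(d) {\it Assume that $z\ne z'$ and $l\in\QQ z+\QQ z'$.} By Equation \eqref{eq:dep}, we have $l=(az-a'z')/q$ with $a,a'$ prime to $q$, and $\langle z,z'\rangle=q^2j$ with $j\in\ZZ-\{0\}$. The relation $q\theta=\eta z-\eta'z'$ shows that $\|(q,a)\|_\alpha\asymp\|(q,a')\|_{\alpha'}$. Let $R'\ge R$ be the smallest power of $2$ bounding both norms. We have
$$
|j|\ll(V/R')^2\;.
$$
If $q\gg R'$, this follows from $\langle z,z'\rangle\ll V^2$. Otherwise $X|\eta|,X|\eta'|\gg R'$, and it follows from $|\eta\eta'j|=|\Delta(\theta)|\ll U^{-2}$. In particular $R'\ll V$, with an absolute constant. Hence $R'\le X\beta/2$ if $c_1$ is large enough.

Fix $\alpha,\alpha',q,a,a',j$, and $t\in\ZZ$ with $ta'\equiv a\bmod q$. Then $l'=(z'-tz)/q$ belongs to $L$, and the Gram matrix of $(z,l')$ is determined. In the basis $(z,l')$, the pairs $(z/V,z'/V)$ and $(z/V,U\theta)$ have determinants $q/V^2$ and $-X\eta'/V^2$. One of them is $\gg R'/V^2$ in absolute value, so Lemma \ref{lem:siegel} gives $O(X^\epsilon V^6/R'^3)$. The sum over $j$ is $O(X^\epsilon V^8/R'^5)$.

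Given $\alpha$ and $R'$, there are $O(1+R'^2/X)$ coprime pairs $(q,a)$, since they lie in a symmetric convex set of area $4R'^2/X$. We sum over $a'$ and integrate over $\alpha'$ by Equation \eqref{eq:oneq}. As $R^2\ll X$, the contribution is
$$
\ll\sum_{R'\ge R}\varpi\Big(1+\frac{R'^2}X\Big)\frac{\beta R'}X\,\frac{X^\epsilon V^8}{R'^5}\ll X^\epsilon\varpi^2V^8R^{-6}\ll X^\epsilon\varpi^2V^8U^{-6}\;.
$$

Altogether, $\mathscr J\ll X^\epsilon(\varpi^2V^8U^{-6}+\varpi V^4/X)$, and Equation \eqref{eq:J} becomes
$$
\int_\Omega|S_f|\ll\beta\,X^\epsilon\big(X^3(R/U)^2+\beta^{-1/2}R\,X\,U^3\big)\;.
$$
We have $R/U\ll X^{1/22}$, $\beta^{-1/2}\le X^{5/22}$, $R\ll X^{1/2}$ and $U\ll X^{5/11}$. Both terms in the parenthesis are therefore $O(X^{34/11})$. \cqfd

\section{Counting representations for all finite index subgroups}\label{sect:proof}

{\bf Proof of Theorem \ref{theo:general}. } Let the $\sigma_j$ be the elements $\sigma>3$ of $\Sigma$ with $b_\sigma\neq0$, and let $C_j=b_{\sigma_j}/\sigma_j$. For $X\ge1$ a power of $2$, define
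$$
\D_X(s)=\int_{]s-2X,\,s]}W(t/X)\,d\E(t)\;,\qquad\Phi_X(\alpha)=\int W(t/X)\,\ee(\alpha t)\,d\E(t)\;.
$$
Proposition \ref{prop:spec} with $T=1$ gives $\Phi_X(0)\ll X^2$. By Lemma \ref{lem:weights} and the choice of $W$, we hence have
$$
\R(s)=\sum_{s/2<X<2s}\D_X(s)+O(s^3)\;.
$$
By Equation \eqref{eq:trivial}, we have $\D_X(s+t)-\D_X(s)\ll X^3(1+|t|)$. Hence $\D_X$ changes by $O(X^3)$ when it is convolved with a Schwartz function of integral $1$ whose Fourier transform is supported in $[-\frac12,\frac12]$. The Fourier transform of $\D_X$ at $\pm\alpha$ is $O(\Psi(\alpha))$, where $\Psi(\alpha)=|\Phi_X(\alpha)|\min\{X,1/\alpha\}$ for $\alpha>0$. By the formulas of Plancherel and of Fourier inversion, the upper bound in (1) and Assertion (2) will follow from
\begin{equation}\label{eq:goal}
\int_0^{1/2}\Psi^2\ll X^7\qquad\text{and}\qquad\int_0^{1/2}\Psi\ll X^{34/11+\epsilon}\;.
\end{equation}

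We start with the range $\alpha\le X^{-5/11}$. Let $T\ge1$, let $g\in L^2([0,T/X])$, and let $K(t)=W(t/X)\int g(\alpha)\ee(\alpha t)\,d\alpha$. Then $\|\partial^iK\|\ll X^{3/2}T^i\|g\|_2$ for $i\le4$. Proposition \ref{prop:spec} and duality give
$$
\int_0^{T/X}|\Phi_X|^2\ll X^3T^5\;.
$$
The interval $[T/2X,T/X]$, or $[0,1/X]$ when $T=1$, thus contributes $O(X^5T^3)$ and $O(X^2T^2)$ to the two integrals in Equation \eqref{eq:goal}. Summing over the powers of two $T\ll X^{6/11}$, we get $O(X^{73/11})$ and $O(X^{34/11})$, as wanted.

For $X^{-5/11}\le\alpha\le\frac12$, repeated integration by parts in the smooth terms of $\E$ gives $\Phi_X=S_f+S_{-f}+O(1)$. We cover this range by the sets $\MM_{R,\beta}$ with $\beta=2^iX^{-5/11}$, $i\ge0$. By H\"older's inequality, Equation \eqref{eq:measure} and Proposition \ref{prop:sums}~(1),
$$
\frac1{\beta^2}\int_{\MM_{R,\beta}}|S_{\pm f}|^2\ll\frac1{\beta^2}\Big(\frac{\beta R^2}X\Big)^{1/3}\big(X^{11}R^{-4+\epsilon}\big)^{2/3}\le X^7\beta^{-5/3}R^{-2+\epsilon}\;.
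$$
The sum over $R\ge1/(3\beta)$ is $O(X^7\beta^{1/3-\epsilon})$, and its sum over $\beta$ is $O(X^7)$. In the same way,
$$
\frac1\beta\int_{\MM_{R,\beta}}|S_{\pm f}|\ll\frac1\beta\Big(\frac{\beta R^2}X\Big)^{2/3}\big(X^{11}R^{-4+\epsilon}\big)^{1/3}\ll X^{3+\epsilon}\beta^{-1/3}\;,
$$
which is $O(X^{34/11+\epsilon})$ if $\beta\ge X^{-3/11}$. For the other values of $\beta$, this bound is Proposition \ref{prop:sums}~(2). As there are $O(\ln^2X)$ pairs $(R,\beta)$, Equation \eqref{eq:goal} follows.

The function $\psi_{f,G,w}$ is constant on each interval $]n,n+1[$, so that $\R'(t)\sim-4C_0t^3$ there. Hence $\int_n^{n+1}\R^2\gg n^6$ for $n$ large, which is the lower bound in (1). Finally, if $G$ is a congruence subgroup, Equation \eqref{eq:cong} and Assertion (1) force $J=0$ and $\R(s)=O(s^3)$. \cqfd

\section{Geometric construction of large secondary terms}\label{sect:large}

The following lemma is a variant of the construction of \cite{Mil}.

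\begin{lemm}\label{lem:millson}
There exist a finite index subgroup $G_0$ of $\Ga$, a nonzero morphism $\chi:G_0\to\ZZ$ vanishing on the stabilizers of $f$ and of $z_w$, and a smooth map $F:\hcr\to\RR$, such that $F(gx)=F(x)+\chi(g)$ for all $g\in G_0$ and $|\nabla F|\in L^2(G_0\bs\hcr)$.
\end{lemm}

\dem The conditions $\langle f_1,f\rangle^2>4\Delta\,\Delta(f_1)>0$ and $\langle f_1,z_w\rangle\ne0$ define a nonempty open cone in $\Q$. Choose $f_1\in L$ in it. For $q$ a large integer, let $G_0$ be the subgroup of $\Ga$ acting trivially on $L/qL$, and let $Y_1=G_0f_1$. By congruence modulo $q$, every $y\in Y_1$ satisfies $|\langle y,f\rangle|\ge|\langle f_1,f\rangle|$ and $|\langle y,z_w\rangle|\ge1$. Hence $\C(y)$ is disjoint from $\C(f)$, and from a fixed horoball centered at $z_w$.

Let $\phi:\RR\to\RR$ be smooth, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,+\infty[$. Fix $x_0\in\hcr$, and consider the locally finite sum
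$$
F(x)=\sum_{y\in Y_1}\big(\phi(\langle y,x\rangle)-\phi(\langle y,x_0\rangle)\big)\;.
$$
Its differential is $G_0$-invariant, and is square integrable modulo $G_0$ by Lemma \ref{lem:cusp}~(2) applied to $f_1$. Thus $\chi(g)=F(gx)-F(x)$ is independent of $x$, and is a morphism. The finite sum $\sum_y(\phi-\mathbf 1_{]0,+\infty[})(\langle y,x\rangle)$ is $G_0$-invariant. Hence $\chi(g)$ is the signed number of $y\in Y_1$ whose hyperplane separates $x$ from $gx$. It is therefore an integer. Taking $x$ in $\C(f)$ or in the above horoball, we see that it vanishes on the two stabilizers.

It remains to see that $\chi\ne0$. The form $f_1$ has a nontrivial rational zero, since $\Delta(f_1)$ is a reduced norm. After a change of coordinates in $\SL_2(A)$, we may write $f_1=[0,b,c]$. A small enough horoball centered at $\infty$ meets $\C(y)$, for $y\in Y_1$, only when $y=[0,b',c']$. Then $\n(b')=\n(b)$, so that $b'=b$ by congruence if $q$ is large. These hyperplanes are thus parallel, with the same coorientation. The group $G_0$ contains a translation $g$ transverse to them, and $\chi(g)\ne0$. \cqfd

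\noindent{\bf Proof of Theorem \ref{theo:large}. } Let $M_0=G_0\bs\hcr$, and take $G=\chi^{-1}(m\ZZ)$ with $m$ large. The function $\ee(F/m)$ on $M$ transforms by a nontrivial character of $G_0/G$, so it is orthogonal to the constants. Its Rayleigh quotient is $O(m^{-2})$. As in \cite{Ran}, there hence exists $\sigma\in\Sigma$ with $0<4-\sigma\ll m^{-2}$. Here and below, the constants do not depend on $m$. We have to prove that $b_\sigma\ne0$, that is, $\Per(\phi_\sigma)\ne0$.

The eigenspace for $\sigma(4-\sigma)$ has an orthogonal basis $\mathscr B$ of eigenvectors of the cyclic group $G_0/G$. For $\phi\in\mathscr B$, both $|\phi|$ and $|\nabla\phi|$ are functions on $M_0$. Normalize $\phi$ so that $|\phi|^2$ has mean $1$ and $\phi(x_0)\ge0$. Then $\int_{M_0}|\nabla\phi|^2\ll m^{-2}$. The following limits are taken as $m\to+\infty$, and are uniform in $\phi\in\mathscr B$.

By the spectral gap of $M_0$, the function $|\phi|-1$ and its gradient tend to $0$ in $L^2(M_0)$. The groups $G$ and $G_0$ have the same stabilizers of $f$ and of $z_w$, so that $\Per$ does not depend on $m$. Lemma \ref{lem:trace} on $M_0$ gives $\Per(||\phi|-1|)\to0$. By elliptic regularity, $\phi\to1$ uniformly on compact subsets of $\hcr$. Together, these two facts give $\Per(\phi)\to\Per(1)>0$.

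Fix a nonzero $k\ge0$ in $C_c^\infty(]0,+\infty[)$. We have
$$
\int_ME_k\,\overline\phi=\int_{G_{z_w}\bs\hcr}k\big(\sqrt{2\Delta}\,\langle z_w,x\rangle\big)\,\overline{\phi(x)}\,dx\;.
$$
This is an integral over a fixed compact set, so it also has a positive limit. Therefore, for $m$ large, every term of the sum
$$
\wh k(\sigma)\Per(\phi_\sigma)=\frac1{\vol(M)}\sum_{\phi\in\mathscr B}\Per(\phi)\int_ME_k\,\overline\phi
$$
has positive real part. Hence $b_\sigma>0$, and $\sigma$ is one of the exponents $\sigma_1,\dots,\sigma_J$. \cqfd

\end{document}
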